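\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How many fermionic atoms can a Feshbach resonance convert to molecules?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Early experiments converted about half of a degenerate Fermi gas into
molecules. Hu, Yuan and Qin attributed this limit to the mean-field ground
state of the atom-molecule coupling. We determine the maximum transfer
efficiency from the exact dynamics of the lattice two-channel model, keeping
the kinetic energies and all molecular momenta. The coupling may have any
strength, and the uniform detuning is the only control. For any Fermi energy
below the first van Hove singularity, we prove that the efficiency can be
brought arbitrarily close to $100\%$ at zero temperature, by protocols that
do not depend on the volume. At nonzero temperature the deficit is at most a
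power of $T$. The proof includes a derivation of the atom-molecule Boltzmann
equation under pulsed driving, for arbitrarily long kinetic times.
\end{abstract}

\maketitle

The first sweeps of degenerate $^{40}$K and $^6$Li gases through a Feshbach
resonance turned about $50\%$ of the atoms into molecules
\cite{regal,strecker}. Hu, Yuan and Qin \cite{hyq} explained this number by
dropping the kinetic energy from the two-channel Hamiltonian and treating the
molecules in mean field. They found a molecular fraction of one half in the
dilute ground state at resonance, identified it with the maximum transfer
efficiency, and inferred the presence of a molecular condensate. A different
explanation, based on the spin state of the pairs, was given in
Ref.~\cite{pvb}. Later measurements showed that the efficiency depends on
$T/T_F$ and can reach about $90\%$ \cite{hodby}.

The theory of the conversion still rests on approximations. With a single
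molecular mode the sweep is well understood \cite{pazy,ag} and exactly
solvable \cite{sun}. With all molecular momenta, the efficiency has been
computed to fourth order in the coupling, which describes fast sweeps
\cite{dp}. The work closest to ours is that of Williams, Nygaard and Clark
\cite{wnc} and Watabe {\it et al.}\ \cite{watabe}. They assume Boltzmann
equations for atoms and molecules, and thermal equilibrium along the sweep.
For an ideal mixture at $T=0$ this predicts complete conversion. Neither
assumption has been derived from the Hamiltonian. Indeed, a recent rigorous
result on the kinetic time scale of a Fermi gas concerns only equilibrium
correlations \cite{mnst}. The adiabatic theorem does not settle the question
either, because there is no gap in the thermodynamic limit.

In this paper we prove that complete conversion is possible in the exact
many-body dynamics, with the thermodynamic limit taken first. To our
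knowledge this has not been shown before at any coupling. We apply weak
pulses separated by long waiting periods, and show that each waiting period
returns the gas to a Gaussian state. This turns the usual heuristic for the
Boltzmann equation \cite{esy} into a proof. We then show that entropy
production excludes population inversion, and that this alone forces
complete conversion. No assumption of equilibrium is needed. The result is
Eq.~(\ref{main}).

{\it The model}: --- We put the Hamiltonian of Ref.~\cite{hyq}, without the
background interaction, on a periodic lattice of $L^d$ sites, $d\ge1$:
\begin{equation}
{\cal H}(t)=\sum_{k\sigma}\epsilon_k c^+_{k\sigma}c_{k\sigma}
+\sum_q\bigl(E_q+2\nu(t)\bigr)b^+_qb_q
+g\sum_x\bigl(b^+_xc_{x\downarrow}c_{x\uparrow}+{\rm h.c.}\bigr).
\label{ham}
\end{equation}
Here $\hbar=k_B=1$, $\epsilon_k=\sum_{i=1}^d(2-2\cos k_i)$ and
$E_q=\kappa\epsilon_q$. The constants $g,\kappa>0$ are arbitrary, and
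$\kappa=1/2$ gives the physical mass ratio. Both
$N=N_\uparrow+N_\downarrow+2N_b$ and $N_\uparrow-N_\downarrow$ are conserved.

Momentum integrals are normalized so that the Brillouin zone has volume one.
Let $f^\mu$ be the indicator of $\{\epsilon_k<\mu\}$, and let
$\rho(\mu)=\int f^\mu$. Initially there are no molecules, and each spin
component is an ideal gas with Fermi-Dirac distribution $f_T$ and density
$\rho=\rho(\epsilon_F)$. We assume $0<\epsilon_F<4$, so that the Fermi level
lies below the first van Hove singularity. The temperature enters through the
excess energy per atom in units of $\epsilon_F$,
\begin{equation}
\xi=\frac1{\rho\epsilon_F}\int\epsilon\,(f_T-f^{\epsilon_F})
\le\frac{T\ln2}{\rho\epsilon_F}.
\label{xi}
\end{equation}
The inequality holds because $f_T$ minimizes the free energy at given density.

A {\it protocol} is a smooth function $\nu(t)$ on a finite time interval,
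chosen independently of $L$. The maximum transfer efficiency is
\begin{equation}
\eta_{\max}=\sup_{\nu(\cdot)}\ \liminf_{L\to\infty}
\frac{2\langle N_b\rangle_{\rm final}}{\langle N\rangle}.
\end{equation}
We work in the frame rotating with $\theta(t)=2\int_0^t\nu$. The detuning
then disappears, and the coupling becomes
$\sum_x(u\,b_x^+c_{x\downarrow}c_{x\uparrow}+{\rm h.c.})$ with
$u=ge^{i\theta}$. We call any piecewise continuous $u(t)$ with $|u|\le g$ a
{\it control}. By switching $\theta$ rapidly between two values, every
control is obtained as a weak-$*$ limit of protocols.

Let $X=(f,n)$ be a pair of bounded measurable functions with $0\le f\le1$,
$n\ge0$ and $\int(f+n)=\rho$. It defines a Gaussian (quasi-free) state with
atomic occupations $f_k$ for both spins and molecular occupations $n_q$. On a
torus we use the averages of $f$ and $n$ over the momentum cells. Our
{\it test observables} are finite products of atomic fields and unitaries
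$e^{i\Phi}$, where $\Phi$ is a finite Hermitian combination of the $b_x$ and
$b_x^+$.

We call $X$ {\it attainable} if, for any finite set of test observables and
any tolerance, some control brings the initial state within that tolerance
of $X$ for all large $L$. The pair $(f_T,0)$ is attainable, and so is any
uniform limit of attainable pairs.

{\it Locality}: --- Let $\psi_j$ denote the fields $c_{x\sigma}$,
$c^+_{x\sigma}$, $b_x$, $b_x^+$, where $j$ labels the site and the type. Let
$\psi_j(t)$ be their Heisenberg evolution, and write
$\partial_jA=[\psi_j,A\}$ for the graded commutator. For all controls of a
given duration, on a torus or in a box, we claim that
\begin{gather}
\sum_j\bigl\|[B,\psi_j(t)\}\bigr\|\le C\sum_j\|\partial_jB\|,
\label{lr1}\\
\sum_{j_1,\dots,j_m}e^{|j_1-j|+\dots+|j_m-j|}\,
\bigl\|\partial_{j_1}\cdots\partial_{j_m}\psi_j(t)\bigr\|\le C_m
\qquad(m\ge1).
\label{lr2}
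\end{gather}
Here $B$ is any bounded operator that changes $N$ by a fixed amount, and
$|j-j'|$ is the distance between the sites. No constant in this paper depends
on $L$.

For $\chi_x=(c_{x\uparrow},c^+_{x\downarrow})$ the equations of motion are
\begin{equation}
i\dot\chi_x=\sigma_z(\epsilon\chi)_x+M_x\chi_x,\qquad
M_x=\begin{pmatrix}0&\bar u\,b_x\\ u\,b_x^+&0\end{pmatrix},\qquad
i\dot b_x=(Eb)_x+u\,c_{x\downarrow}c_{x\uparrow}.
\label{eom}
\end{equation}
The pair $(c_{x\downarrow},c^+_{x\uparrow})$ obeys the first equation with
$-M_x$. Apply $\partial_{j_1}\cdots\partial_{j_m}$ and use the Leibniz rule.
An undifferentiated molecular field occurs only in the term
$M_x\,\partial_{j_1}\cdots\partial_{j_m}\chi_x$. Since $M_x$ is Hermitian,
this term does not change the norm of the two-component vector
$\partial_{j_1}\cdots\partial_{j_m}\chi_x\Psi$, for any $\Psi$. We take this
device from the Lieb-Robinson bound for spin-boson lattices \cite{junemann}.

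Every other term is a hopping term, or the product of an $m$th derivative and
a bounded atomic field, or the product of two lower derivatives. The supremum
$Z_m(t)$ over $j$ of the left side of (\ref{lr2}) therefore satisfies
\[
Z_m(t)\le C+C\int_0^t\Bigl(Z_m+\sum_{l=1}^{m-1}Z_lZ_{m-l}\Bigr)dt' .
\]
Gronwall's inequality and induction on $m$ give (\ref{lr2}). The same
argument with $[B,\cdot\,\}$ gives (\ref{lr1}). To justify the Gronwall step,
one works first in the sectors of fixed $N$. These are finite dimensional,
and the norms on them grow only polynomially in $N$, so the iteration of the
integral inequality converges.

Now let $O$ be a test observable, and consider a translation-invariant state
on the torus with
$\langle c^+_{x\uparrow}c_{x\uparrow}+b_x^+b_x\rangle\le2$. This condition is
preserved in time. We compare the evolution of $O$ on the torus with its
evolution inside a box of radius $R$. By Duhamel's formula, the expectations
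differ by a time integral of $\langle[{\cal H}_\partial,O']\rangle$. Here
${\cal H}_\partial$ is the hopping across the boundary, and $O'$ is $O$
evolved in the box.

For $x$ inside and $y$ outside the box,
$[b_x^+b_y,O']=[b_x^+,O']\,b_y$. By (\ref{lr2}) and the Schwarz inequality
its expectation is $O(e^{-R})$, and likewise for the other boundary terms.
The total error is thus $O(R^{d-1}e^{-R})$, uniformly in $L$, in the state,
and in controls of a given duration.

In a fixed box the reduced density matrices of such states lie in a set that
is compact in trace norm, and the test observables separate its points.
Closeness on test observables therefore implies closeness on any given
bounded operator in the box. This has two consequences.

(A) {\it Controls may be used in place of protocols.} Indeed, on each
finite-dimensional sector of the box, the propagator is weak-$*$ continuous
in $u$.

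(B) {\it Let $X$ be attainable. Suppose that, for any finite set of test
observables and any tolerance, some control takes the Gaussian state $X$ to
within that tolerance of $X'$ on arbitrarily large tori. Then $X'$ is
attainable.} Indeed, the outcome of this control is determined, up to a small
error, by bounded operators in a fixed box. We precede it by a control that
reproduces $X$ on those operators.

{\it A single pulse}: --- We represent the Gaussian state $X$ on the torus as
the vacuum $\Omega$ of auxiliary operators,
\[
c_{k\sigma}=\sqrt{1-f_k}\,a_{k\sigma}+\sqrt{f_k}\,\tilde a^+_{k\sigma},
\qquad
b_q=\sqrt{1+n_q}\,a_q+\sqrt{n_q}\,\tilde a_q^+ .
\]
Let $a_i$ run over all the auxiliary annihilators in the site basis. Put
${\cal N}=\sum_ia_i^+a_i$ and $G=({\cal N}+1)^{-1}$. Each $a_i$ differs from
a combination of the $\psi_j$ by an operator whose graded commutators with
all $\psi_j$ vanish. For any operator $A$ of the gas we therefore have
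\[
[a_i,A\}=\sum_jK_{ij}\partial_jA ,
\]
where $\Gamma=K^+K$ is translation invariant, with Fourier multipliers $f$,
$1-f$, $n$ and $1+n$.

We say that a vector $\Xi$ has {\it gradient} $(\Xi_j)$ if
$a_i\Xi=\sum_jK_{ij}\Xi_j$. Thus $A\Omega$ has gradient $\partial_jA\,\Omega$.
The identity $\sum_ia_i^+Ga_i=1-|\Omega\rangle\langle\Omega|$ gives
\begin{equation}
\langle\Psi,\Xi\rangle-\langle\Psi,\Omega\rangle\langle\Omega,\Xi\rangle
=\sum_{jj'}\Gamma_{jj'}\langle\Psi_j,G\,\Xi_{j'}\rangle .
\label{cov}
\end{equation}
This is the operator version of a covariance formula of Gaussian analysis
\cite{np}.

Suppose that the operators $A_x$ are translates of one another, have zero
mean, and satisfy $\sum_j\|\partial_jA_0\Omega\|\le C$. Then (\ref{cov})
implies
\begin{equation}
\Bigl\|L^{-d/2}\sum_xe^{-ikx}A_x\Omega\Bigr\|^2\le C'(1+\sup n)
\quad\hbox{for all }k.
\label{poincare}
\end{equation}

Consider now the pulse $u(t)=\lambda\delta\,e^{2i\mu t}$ of duration
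$t_0=1/\delta$, with $\lambda$ small. Iterating the integral form of
(\ref{eom}) gives
\[
\psi_j(t_0)=\psi_j^{(0)}+\lambda\psi_j^{(1)}+\lambda^2\psi_j^{(2)}
+\lambda^3{\cal R}_j .
\]
The $\psi_j^{(m)}$ are polynomials in the initial fields and do not depend on
$\lambda$. The remainder ${\cal R}_j$ is a time integral of products of four
free or Heisenberg fields. All coefficients are summable over the sites, and
all terms have zero mean because they change $N$.

Each term satisfies the hypothesis of (\ref{poincare}). To see this, use
(\ref{eom}) to write every molecular Heisenberg field as a free field plus an
integral of products of two atomic fields. Apply $\partial_j$, and commute
the initial molecular fields to the right. This produces only higher
derivatives, whose norms are summable in $j$ by (\ref{lr2}). At most four
molecular fields then act on $\Omega$, and their moments are bounded in terms
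of $\sup n$.

By (\ref{poincare}), the occupation numbers after the pulse equal their
second-order Taylor polynomial in $\lambda$, up to $O(\lambda^3)$ uniformly
in momentum and in $L$. The constant depends on $X$ only through $\sup n$.
The initial state is diagonal in the occupation basis, so this polynomial is
given by the first-order transition probabilities. The occupations after the
pulse are thus
\begin{equation}
X+\lambda^2Q(X)+O(\lambda^3),\qquad
Q_f(k)=-\int J(k,p)\,dp,\qquad Q_n(q)=\int J(k,q-k)\,dk ,
\label{step}
\end{equation}
with the integrals read as momentum sums on the torus. Here
\begin{gather*}
J=w\,(\alpha-\beta),\qquad \alpha=f_kf_p(1+n_{k+p}),\qquad
\beta=(1-f_k)(1-f_p)\,n_{k+p},\\
w=\frac{\sin^2[(\omega-2\mu)/2\delta]}{[(\omega-2\mu)/2\delta]^2},\qquad
\omega=\epsilon_k+\epsilon_p-E_{k+p}.
\end{gather*}
Choose a sequence $L\to\infty$ along which these occupations converge
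weak-$*$ to a pair $X'$. Since the cell averages converge in $L^2$, we have
$X'=X+\lambda^2Q(X)+O(\lambda^3)$ in the supremum norm.

{\it The waiting period}: --- After the pulse we set $u=0$ for a time $t$,
and we show that the state approaches the Gaussian state $X'$. Results of
this type are known for initial states with suitable clustering
\cite{lr,gluza}. We give a direct proof, which covers the interacting
atom-molecule state produced from a sharp Fermi sea. Below, $o(1)$ denotes a
quantity that vanishes when first $L\to\infty$ along the chosen sequence, and
then $t\to\infty$.

At the end of the waiting period, a field in a test observable has the form
$F=\sum_jh_j\psi_j(t_0)$, where $h$ is propagated freely. The Fourier
transform of $h$ stays bounded, and hence so does $\sum|h_j|^2$. Moreover
$\sup|h_j|=o(1)$, because the free propagator is a product of Bessel
functions.

Let $A$ be a product of atomic fields $F_l$ and of unitaries $e^{iF_l}$ with
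molecular $F_l$. From (\ref{lr2}) and
$\partial_je^{iF}=i\int_0^1e^{isF}(\partial_jF)e^{i(1-s)F}ds$ we obtain
\[
\sup_j\|\partial_jA^+\|=o(1),\qquad \sum_j\|\partial_jA^+\|^2\le C .
\]
Let $\Gamma^R$ be $\Gamma$ cut off at distance $R$, and let $r_R$ be the
largest $\ell^2$ norm of a row of $\Gamma-\Gamma^R$. By Parseval's identity,
$r_R\to0$ when $L\to\infty$ and then $R\to\infty$. Splitting $\Gamma$ in
(\ref{cov}) into these two parts gives, for any vector with a gradient,
\begin{equation}
\langle A^+\Omega,\Xi\rangle=\langle A\rangle\langle\Omega,\Xi\rangle
+o(1)\sum_j\|\Xi_j\| .
\label{dec}
\end{equation}

Now let $F$ be one more field. Since $\langle F\rangle=0$, Eq.~(\ref{cov})
reads
\[
\langle AF\rangle=\sum_{jj'}\Gamma_{jj'}
\langle\partial_jA^+\Omega,\,G\,\partial_{j'}F\Omega\rangle .
\]
Replacing $\Gamma$ by $\Gamma^R$ here costs only $O(r_R)$. Indeed, the
sequence $(\partial_{j'}F\Omega)_{j'}$ is a superposition, with weights $h$,
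of translates of the corresponding sequences for the fields at the origin.
This operation commutes with $\Gamma-\Gamma^R$, and its $\ell^2$ operator
norm is at most the supremum of the Fourier transform of $h$. The sequences
at the origin are summable by (\ref{lr2}), so $\Gamma-\Gamma^R$ maps them to
sequences of $\ell^2$ norm $O(r_R)$.

Next expand $\partial_jA^+$ by the Leibniz rule, and expand the two
differentiated fields over the sites. A typical term contains
$B=\partial_j\psi_i^+(t_0)$ from a factor $F_l^+$, and
$B'=\partial_{j'}\psi_{i'}(t_0)$ from $F$. Its weight has modulus
$|\Gamma^R_{jj'}h^{l}_ih_{i'}|$, where $h^l$ are the coefficients of $F_l$.
Put $\|B\|_*=\|B\|+\sum_m\|\partial_mB\|$. By (\ref{lr2}) and Young's
inequality,
\[
\sum_{iji'j'}|\Gamma^R_{jj'}h^{l}_ih_{i'}|\,\|B\|_*\|B'\|_*\le C_R .
\]
It therefore suffices to evaluate each term up to $o(1)\|B\|_*\|B'\|_*$.

By (\ref{lr1}), we may move $B$ to the left of all the other factors within
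this error. Taking its adjoint in the scalar product leaves the vector
$\Xi=B^+GB'\Omega$, which has gradient
\[
\Xi_m=(\partial_mB^+)\,GB'\Omega\pm B^+({\cal N}+2)^{-1}\partial_mB'\,\Omega ,
\qquad \sum_m\|\Xi_m\|\le\|B\|_*\|B'\|_* .
\]
By (\ref{dec}), each term then factorizes into
$\langle B\Omega,GB'\Omega\rangle$ and the expectation of the remaining
factors. Summing the terms, restoring $\Gamma$, and letting $R\to\infty$
last, we find
\begin{equation}
\langle AF\rangle=\sum_l\pm\langle F_lF\rangle\langle A_l\rangle+o(1).
\label{wick}
\end{equation}
For an atomic factor, $A_l$ is $A$ with $F_l$ removed. For a molecular
factor, $A_l=iA$. The signs are those of Wick's theorem.

Equation (\ref{wick}) removes the atomic fields in pairs. For a Hermitian
molecular field it gives
$\partial_s\langle e^{isF}\rangle=-s\langle F^2\rangle\langle e^{isF}\rangle
+o(1)$, uniformly for $0\le s\le1$. All test observables thus take Gaussian
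values in the limit. By the symmetries of (\ref{ham}), the only nonzero
two-point functions are the occupation numbers, and these do not change
during the waiting period. The limit is therefore $X'$. By (B), $X'$ is
attainable whenever $X$ is.

{\it The kinetic equation}: --- The equation
\begin{equation}
\partial_\tau X=Q(X)
\label{boltz}
\end{equation}
is the atom-molecule Boltzmann equation, with the energy-conserving delta
function broadened to $w$. The map $Q$ is Lipschitz on bounded sets in the
supremum norm. The flow preserves $0\le f\le1$, $n\ge0$ and $\int(f+n)$, and
$1+n$ grows at most like $e^\tau$. Solutions therefore exist for all $\tau$.

A pulse followed by a waiting period performs one Euler step (\ref{step}), of
size $\lambda^2$ and error $O(\lambda^3)$. After $\tau/\lambda^2$ steps the
error is $O(\lambda)$. Letting $\lambda\to0$, we conclude:
{\it if $X(0)$ is attainable, then so is the solution $X(\tau)$ of
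(\ref{boltz}), for every $\tau$, $\mu$ and $\delta$.}

We monitor the flow through the entropy and the excess energy at level $\mu$,
\begin{align*}
S&=\int\bigl[-2f\ln f-2(1-f)\ln(1-f)+(1+n)\ln(1+n)-n\ln n\bigr],\\
e_\mu&=2\int(\epsilon-\mu)(f-f^\mu)+\int E\,n .
\end{align*}
Both integrands in $e_\mu$ are nonnegative. Since $\int n<1$, concavity gives
$0\le S\le4\ln2<3$. Also $\alpha,\beta\le1+n_{k+p}$, so
\[
\partial_\tau S=\iint w\,(\alpha-\beta)\ln\frac\alpha\beta
\ \ge\ D\equiv\iint w\,\frac{(\alpha-\beta)^2}{1+n_{k+p}} .
\]
Hence $\int_0^\infty D\,d\tau\le3$. We have differentiated $S$ for data
bounded away from $f=0,1$ and $n=0$. The integrated bound extends to all data
by continuity of the flow and of $D$.

There is thus a time $\tau\le\delta^{-3/2}$ at which $D\le3\delta^{3/2}$. Up
to that time the gas is hardly heated. Indeed,
$\partial_\tau e_\mu=-\iint(\omega-2\mu)J$ and
$w(\omega-2\mu)^2\le4\delta^2$, so
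$|\partial_\tau e_\mu|\le2\delta\sqrt{2D}$. By the Schwarz inequality,
\begin{equation}
e_\mu(\tau)\le e_\mu(0)+5\delta^{1/4}.
\label{heat}
\end{equation}

At that time there is almost no population inversion. Put $I=f_k+f_p-1$. If
$I>0$, then $\alpha-\beta=f_kf_p+n_{k+p}I\ge(1+n_{k+p})I$. Since $w\ge1/2$
for $|\omega-2\mu|\le\delta$, it follows that
\begin{equation}
\frac1\delta\iint_{|\omega-2\mu|\le\delta}I_+^2\,dk\,dp\le6\,\delta^{1/2},
\qquad I_+=\max(I,0).
\label{inv}
\end{equation}

We use (\ref{inv}) to match each atom above the level $\mu\le\epsilon_F$ with
a hole below it. In the coordinates $y_i=2\sin(k_i/2)$ we have
$\epsilon=|y|^2$, and the measure $dk$ has a smooth, even, positive density
for $|y|<2$. Write $\mu=r^2$, and for a unit vector $\hat y$ take
\[
y(k)=r(1+s)\hat y,\qquad y(p)=-r(1-s')\hat y .
\]
The resonance condition $\omega=2\mu$ becomes
\begin{equation}
(1+s)^2+(1-s')^2-r^{-2}E_{k+p}=2 .
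\label{res}
\end{equation}
The last term on the left is smooth down to $r=0$ and is $O((s+s')^2)$. The
implicit function theorem gives a solution $s'=s+O(s^2)$ for small $s$,
uniformly in $\hat y$ and in $0\le r\le\sqrt{\epsilon_F}$. The resulting map
$k\mapsto p(k)$ is injective, and its Jacobian is ${\cal J}=1+O(s)$.

Put $z=(\epsilon_k-\mu)/\mu=2s+s^2$ and $z'=(\mu-\epsilon_p)/\mu$. There is
then a constant $\Lambda\ge1$, depending only on $d$, $\kappa$ and
$\epsilon_F$, such that $p(k)$ is defined on the shell $U=\{0<z<1/\Lambda\}$,
maps it into $\{\epsilon<\mu\}$, and satisfies
\begin{equation}
1-\Lambda z\le{\cal J}\,(1+\Lambda z')\quad\hbox{on }U .
\label{jac}
\end{equation}
Changing variables from $p$ to $k$ and using (\ref{jac}), we get
\begin{align}
\int f-\rho(\mu)-\frac{\Lambda e_\mu}{2\mu}
&\le\int_{\epsilon>\mu}(1-\Lambda z)f_k\,dk
-\int_{\epsilon<\mu}(1+\Lambda z')(1-f_p)\,dp\nonumber\\
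&\le\int_U\bigl(f_k+f_{p(k)}-1\bigr)_+dk .
\label{match}
\end{align}

To compare with (\ref{inv}), we smear the map $p(k)$. Rotate the direction of
$y(p)$ by a rotation within a distance $\vartheta$ of the identity; this step
is omitted for $d=1$. Then choose $s'$ so that $\omega=2\mu+\zeta$, where
$|\zeta|\le\delta\le\vartheta$. The map and its Jacobian change continuously.
Thus (\ref{match}) holds for the new map, up to an error that vanishes with
$\vartheta$, uniformly in $f$.

Now average uniformly over these rotations and over $\zeta$. At fixed $k$,
the momentum $p$ has a probability density of at most $C_\vartheta/\delta$,
supported in $|\omega-2\mu|\le\delta$. By (\ref{inv}) and the Schwarz
inequality, the averaged right side of (\ref{match}) is at most
$C'_\vartheta\delta^{1/4}$. We choose first $\vartheta$ and then $\delta$
small, and recall (\ref{heat}). For any $\gamma>0$, we can therefore pass
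from any attainable pair to an attainable pair with
\begin{equation}
e_\mu^{\rm new}\le e_\mu^{\rm old}+\gamma,\qquad
\int f^{\rm new}\le\rho(\mu)+\frac{\Lambda e_\mu^{\rm new}}{2\mu}+\gamma .
\label{relax}
\end{equation}

Finally we lower $\mu$ from $\epsilon_F$ in steps of size $\Delta$, and apply
(\ref{relax}) at each level. For a fixed state,
$\partial_\mu e_\mu=-2[\int f-\rho(\mu)]$. The excess energies at successive
levels therefore obey
\[
e_{\mu-\Delta}\le\Bigl(1+\frac{\Lambda\Delta}\mu\Bigr)e_\mu
+2\Delta\,[\rho(\mu)-\rho(\mu-\Delta)]+O(\gamma).
\]
The middle terms add up to at most $2\Delta\rho$, and initially
$e_{\epsilon_F}=2\rho\epsilon_F\xi$. Let $\gamma\to0$ and then $\Delta\to0$.
For every $\mu\in(0,\epsilon_F]$ we obtain attainable pairs that satisfy,
up to arbitrarily small errors,
\begin{equation}
e_\mu\le2\rho\epsilon_F\,\xi\Bigl(\frac{\epsilon_F}\mu\Bigr)^{\Lambda},
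\qquad \int f\le\rho(\mu)+\frac{\Lambda e_\mu}{2\mu}.
\label{final}
\end{equation}

{\it Discussion}: --- The atomic density
$c^+_{x\uparrow}c_{x\uparrow}$ is a test observable, and the unconverted
fraction is its expectation divided by the initial density. Combining
(\ref{final}) with (A) gives our main result.
{\it For all $d\ge1$, $g>0$, $\kappa>0$ and $0<\epsilon_F<4$,}
\begin{equation}
1-\eta_{\max}\le\inf_{0<\mu\le\epsilon_F}
\left[\frac{\rho(\mu)}\rho
+\Lambda\,\xi\Bigl(\frac{\epsilon_F}\mu\Bigr)^{\Lambda+1}\right],
\label{main}
\end{equation}
{\it where $\Lambda$ depends only on $d$, $\kappa$ and $\epsilon_F$. In
particular,}
\begin{equation}
\eta_{\max}=1\quad\hbox{\it at }T=0,\qquad\qquad
\eta_{\max}\ge1-C\,T^{\,d/(d+2\Lambda+2)}\quad\hbox{\it at }T>0 .
\end{equation}
The last bound follows from $\rho(\mu)\le C\mu^{d/2}$ and (\ref{xi}).

The constants are explicit in the dilute limit for $d=3$ and $\kappa=1/2$. At
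$r=0$, Eq.~(\ref{res}) is solved exactly by $s'=s$, and
${\cal J}=(1-s)^2/(1+s)^2$. Then
\[
{\cal J}(1+\Lambda z')-(1-\Lambda z)
=\frac{4(\Lambda-1)s+8\Lambda s^3}{(1+s)^2}.
\]
For small $r>0$ the left side still vanishes at $s=0$, and it is $C^1$-close
to this expression on $0\le s\le1/2$. Any $\Lambda>1$ is therefore admissible
at sufficiently low density. Using
$\rho(\mu)/\rho\to(\mu/\epsilon_F)^{3/2}$ and optimizing over $\mu$, we find
at fixed $\xi$
\begin{equation}
\liminf_{\rho\to0}\eta_{\max}\ge1-\frac74\Bigl(\frac{4\xi}3\Bigr)^{3/7}.
\label{dilute}
\end{equation}
This exceeds one half for $\xi\le0.04$. With the Sommerfeld estimate
$\xi\simeq(\pi^2/4)(T/T_F)^2$, that corresponds to $T/T_F\lesssim0.12$.

Our result includes arbitrarily large $g$ and arbitrarily low density, which
is the regime considered by Hu, Yuan and Qin. It does not contradict their
value of the molecular fraction in the ground state at resonance. It shows
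that this value is not a limit on the transfer.

A high efficiency is also no evidence of a condensate. For any protocol,
Eqs.~(\ref{lr2}) and (\ref{poincare}) bound $\langle b_q^+b_q\rangle$
uniformly in $q$ and $L$, so no mode is macroscopically occupied. The
molecules can nevertheless be cold: at $T=0$ the kinetic energy $\int E\,n$
of the pairs in (\ref{final}) is arbitrarily small.

The pulses have a simple realization. For
$\theta(t)=Wt+a\sin[(W-2\mu)t]$ and $W\to\infty$, the coupling
$ge^{i\theta}$ tends weakly to $-gJ_1(a)e^{2i\mu t}$, where $J_1$ is the
Bessel function. The field is thus held far from resonance and modulated in
weak bursts, whose frequency is raised step by step. This is a pulsed version
of association by an oscillating magnetic field \cite{thompson}.

Several questions remain open. The duration of our protocols is finite and
independent of the volume, but we have not bounded it. The proof does not
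cover a monotone ramp or a nonzero background interaction. We also do not
claim that (\ref{main}) is sharp for $T>0$.

In conclusion, we have shown from the exact many-body dynamics that a uniform
detuning can convert a zero-temperature Fermi gas into molecules with an
efficiency arbitrarily close to one. This holds in the thermodynamic limit,
at any coupling strength and with all molecular momenta included, and it is
stable against a small temperature.

\end{document}
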